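\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[The sup-norm of almost all newforms]{The sup-norm of almost all newforms with highly ramified central character}
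\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sup-norm of a newform is at least the maximum of its Whittaker function. Templier and Saha used this to find large values of newforms of level $N$ whose character has large conductor $M$. We prove that in the depth aspect the inequality is an asymptotic equality for almost all holomorphic newforms once $M\ge N^{4/5+\delta}$. For the forms whose local Whittaker function has an Airy peak, $M\ge N^{5/8+\delta}$ is enough. The true size is $M^{1/3}N^{-1/12}$ for these forms and $M^{1/2}N^{-1/4}$ for the others. The proof combines a large sieve for sparse sequences with a maximal inequality for the character twists of a newvector.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $k\ge2$. Let $\F(N,M)$ be the set of holomorphic newforms
$$f(z)=\sum_{j\ge1}\lambda_f(j)j^{(k-1)/2}e(jz),\qquad \lambda_f(1)=1,$$
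of weight $k$ and level $N$ whose character $\chi_f$ has conductor $M$. Write $\|f\|_\infty$ for the supremum of $y^{k/2}|f(z)|$, and $\|f\|_2$ for its $L^2$-norm with respect to the invariant probability measure. Then $\|f\|_2=N^{o(1)}$ (see \cite[\S3.4]{Sa} and \cite{HL}), so the exponents below also apply to $\|f\|_\infty/\|f\|_2$.

Let $\pi=\otimes\pi_v$ be the automorphic representation of $f$. Let $W_{\pi_p}$ be the local Whittaker newform with $W_{\pi_p}(1)=1$, and put $h(\pi_p)=\sup|W_{\pi_p}|$. The global Whittaker function $W_f$ is a Fourier coefficient of the adelization of $f$. Therefore
\begin{equation}\label{e:lower}
\|f\|_\infty\ \ge\ \|W_f\|_\infty=\Big(\frac{k}{4\pi e}\Big)^{k/2}\cdot\max_{(j,N)=1}\frac{|\lambda_f(j)|}{\sqrt j}\cdot\prod_{p\mid N}h(\pi_p).
\end{equation}
By Deligne's bound, the middle factor lies between $1$ and $2$.

Suppose for now that $N=p^n$ and $M=p^m$, where $p$ is a fixed odd prime and $m>n/2$. The following results are known.
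\begin{itemize}
\item $\|W_f\|_\infty\gg N^{1/4}$ if $M=N$, by Templier \cite{Te}.
\item $\|W_f\|_\infty\gg M^{3/4}N^{-1/2}$, by Saha \cite[Theorems A and B]{Sa}. This is non-trivial for $M>N^{2/3}$.
\item $\|W_f\|_\infty\ll M^{1/3}N^{-1/12}$, by Assing \cite{As}. His stationary phase analysis also produces lower bounds. In particular, it exhibits peaks governed by a $p$-adic Airy function, which disprove \cite[Conjecture 2]{Sa}. Counterexamples had also been found by Hu and Saha.
\item $\|f\|_\infty\ll N^{1/4+\eps}$, by Comtat \cite{Co}.
\end{itemize}
Thus $\|f\|_\infty=N^{1/4+o(1)}$ when $M=N$, in analogy with Xia's theorem \cite{Xi} in the weight aspect. When $M\le N^{1-\delta}$, the known upper and lower bounds differ by a power of $N$. The same is true for trivial character, where amplification gives the exponent $5/24$ \cite{HS,AT}.

Saha \cite{Sa} asked for the true size of $\|f\|_\infty$, and suggested that the local factors in \eqref{e:lower} should account for all of its growth. We prove this for almost all newforms, in the form of an asymptotic formula, over a wide range of $M$.

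The answer depends on one invariant of $f$. We have $\pi_p=\chi_1\boxplus\chi_2$, where $\chi_1$ has conductor $M$ and $\chi_2$ has conductor $N/M$. Write $\chi_i(u)=\psi(\beta_i\log u)$ for $u\in1+p\Z_p$, where $\psi$ is the standard additive character. We say that $f$ (or $\pi_p$) is of \emph{Airy type} if $n-m\ge2$ and $\beta_1\beta_2$ is a square in $\Q_p$. This never happens for odd $n$. For even $n$ and $n-m\ge2$, it happens for exactly half of $\F(N,M)$.

\begin{thmA}
Let $p$ be an odd prime, $N=p^n$ and $M=p^m$ with $n/2<m\le n$. Every $f\in\F(N,M)$ satisfies
\begin{equation}\label{e:size}
\|f\|_\infty\ge\|W_f\|_\infty\asymp_{p,k}
\begin{cases}M^{1/3}N^{-1/12}&\text{if $f$ is of Airy type,}\\ M^{1/2}N^{-1/4}&\text{otherwise.}\end{cases}
\end{equation}
Let $\delta>0$ and $\eta=\min(\delta/6,1/96)$. Outside a subset of $\F(N,M)$ of proportion $O_{p,k,\delta}(N^{-\eta})$, we have
\begin{equation}\label{e:asymp}
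\|W_f\|_\infty\le\|f\|_\infty\le(1+N^{-\eta})\|W_f\|_\infty
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $M\ge N^{5/8+\delta}$ and $f$ is of Airy type;
\item $M\ge N^{4/5+\delta}$.
\end{enumerate}
\end{thmA}

The local statement \eqref{e:size} is essentially due to Assing, and the new assertion is \eqref{e:asymp}. The range in the first case contains the whole range $M>N^{2/3}$ in which Saha's theorem is non-trivial. It also follows that every number in $[1/8,1/4]$ is the limit of $\log\|f\|_\infty/\log N$ along some sequence of newforms. To our knowledge, $1/4$ is the only exponent for which this appears in the literature.

Theorem A follows from a mean value estimate that allows composite levels. Call $(N,M)$ \emph{admissible} if $N>1$ is odd, $M\mid N$, and $v_p(N)<2v_p(M)$ for every $p\mid N$. Let $\rad(N)$ be the product of the primes dividing $N$.

\begin{thmB}
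There is an absolute constant $C$ such that, for every admissible $(N,M)$ with $\F(N,M)$ non-empty,
$$\Big(\frac1{|\F(N,M)|}\sum_{f\in\F(N,M)}\big(\|f\|_\infty-\|W_f\|_\infty\big)^4\Big)^{1/4}\ll_{k,\eps}\rad(N)^CN^\eps\,\mathcal E,$$
where
$$\mathcal E=\min\big((MN)^{1/12},\ N^{1/8}+M^{5/12}N^{-1/6}\big).$$
\end{thmB}

\begin{remark}
One would like to prove $\|f\|_\infty=N^{o(1)}\|W_f\|_\infty$ for every newform and every $M$. That would imply cases of the Lindel\"of hypothesis, and we fall short of it in two main respects. We allow an exceptional set, in a family where the character varies. Also, below the ranges in Theorem A our error term exceeds the main term, so Theorem B gives only an upper bound there. We work throughout with holomorphic forms over $\Q$, and Theorem B is useful only when $\rad(N)$ is small compared with $N$.
\end{remark}

We now describe the proof. Put $L=N/M$. Each member of $\F(N,M)$ is the twist of a form in $\F(M,M)$ by a character $\xi$ modulo $L$. High in a cusp, one Fourier coefficient dominates, and this gives the main term. Elsewhere, the value of the twist is a combination of about $L^{1/2}$ ``wave packets'' of the untwisted form. These are additively twisted sums of Hecke eigenvalues along arithmetic progressions. A large sieve gives an optimal bound for their sixth moment, and shows that their mass is evenly spread on average. A maximal inequality (Proposition \ref{p:max}) then shows that the few large wave packets cannot line up for many $\xi$ at once, even though the point of evaluation may depend on $\xi$.

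Several ingredients have precedents. The generating domain comes from \cite{Sa2,Co}. Whittaker expansions supported on progressions were exploited in \cite{HNS,Co}. Our wave packets are a form of Nelson's microlocal lifts \cite{Ne}, and such vectors are applied to sup-norms of newforms in \cite{AT}. Our large sieve is a variant of those of Deshouillers--Iwaniec \cite{DI} and Iwaniec--Li \cite{IL}. The decomposition of a square according to distance from the diagonal is borrowed from bilinear restriction theory \cite{TVV}.

\section{Local estimates}\label{s:local}

\subsection{Notations}
In this section $p$ is an odd prime and $|\cdot|$ is the absolute value on $\Q_p$. \emph{We write $X\ll_pY$ if $|X|\le p^CY$ with $C$ absolute.} Let $K=\GL_2(\Z_p)$, let $Z$ be the centre of $\GL_2(\Q_p)$, and put
$$a(y)=\mat y001,\quad n(x)=\mat1x01,\quad w=\mat01{-1}0,\quad w_n=\mat01{p^n}0.$$
Let $\psi$ be the character of $\Q_p$ with $\psi(r)=e(-r)$ on $\Z[1/p]$. We set $\widehat\varphi(r)=\int\varphi(t)\psi(-rt)\,dt$. The measures $dt$ and $d^\times r$ give volume $1$ to $\Z_p$ and $\Z_p^\times$ respectively.

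Fix integers $0\le l<m$, put $n=m+l$, and define
\begin{equation}\label{e:param}
\begin{gathered}
M=p^m,\qquad L=p^l,\qquad N=p^n,\qquad D=p^{\lceil(m-l)/2\rceil},\\
R=M/D=p^{\lfloor n/2\rfloor},\qquad P=p^{\lceil l/2\rceil},\qquad \alpha_0=p^{\lfloor l/3\rfloor}.
\end{gathered}
\end{equation}
Then $p\mid D$, and
\begin{equation}\label{e:div}
\alpha_0\mid P,\qquad \alpha_0P\mid L,\qquad L\mid R,\qquad M\mid D^2L,\qquad (R/P)^2\mid M.
\end{equation}

Let $\chi$ and $\xi$ be characters of $\Z_p^\times$ of conductors $M$ and $L$. We extend $\xi$ to $\Z_p$ as a Dirichlet character modulo $L$, so that it is identically $1$ if $L=1$. On $1+p\Z_p$ we write
$$\chi(u)=\psi(B\log u),\qquad \xi(u)=\psi(\beta\log u).$$
Here $|B|=M$ if $m\ge2$ and $|\beta|=L$ if $l\ge2$. Otherwise we take $B=0$, respectively $\beta=0$.

For $b\in\Z_p$ and $c\in D\Z_p$, define a function supported on $\Z_p$ by
\begin{equation}\label{e:phi}
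\varphi_{\xi,b,c}(t)=\xi(t-b)\,\overline{\chi\xi}\big(1+c(t-b)\big).
\end{equation}
The character $\chi$ is always held fixed, so we omit it from the notation.

\subsection{The Whittaker newform as a Fourier transform}
Let $\pi=\chi_1\boxplus\chi_2$, with $\chi_1,\chi_2$ unitary. Suppose that $\chi_1=\chi\xi$ and $\chi_2=\xi$ on $\Z_p^\times$. Let $K_1(p^n)\subset K$ consist of the matrices whose first column is congruent to $(1,0)^T$ modulo $p^n$. Let $W_\pi$ be the $K_1(p^n)$-fixed Whittaker function with $W_\pi(1)=1$.

By \cite[Lemmas 2.5, 2.17 and Corollary 2.27]{Sa}, for all $g$,
\begin{equation}\label{e:AL}
|W_\pi(gw_n)|=|W_{\tilde\pi}(g)|,\qquad
\int|W_\pi(a(r)g)|^2d^\times r=\begin{cases}1&l\ge1,\\(1-p^{-1})^{-1}&l=0.\end{cases}
\end{equation}

Let $\J$ be the set of matrices $\kappa a(p^e)$, where $\kappa\in K$ has a unit as its lower left entry, and one of the following holds:
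\begin{itemize}
\item $e=\lfloor n/2\rfloor$;
\item $e=\lceil n/2\rceil$, and $p$ divides the lower right entry of $\kappa$.
\end{itemize}

\begin{lemma}\label{l:kirillov}
\begin{enumerate}
\item We have $Ka(p^{\lfloor n/2\rfloor})\subset\J\cup Z\J w_n$.
\item Let $g=\kappa a(p^e)\in\J$, and let $D'\in\Z_p$ have valuation $m-e$, so that $D'\mid D$. There are $x_0\in\Q_p$, $c\in D\Z_p$ and $\epsilon$ of modulus $1$ such that, for all $r\in\Q_p^\times$,
$$W_\pi(a(r/D')g)=\epsilon\,\psi(-x_0r)\chi_2(r)|r|^{1/2}\,\widehat\varphi_{\xi,0,c}(r).$$
\item We have $h(\pi)=\sup_{c\in D\Z_p}\sup_r|r|^{1/2}|\widehat\varphi_{\xi,0,c}(r)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from $w_n^2\in Z$ and the identity
$$\kappa a(p^e)w_n=p^e\kappa\mat0110a(p^{n-e}).$$

For the second, consider the vector $v(g)=|\det g|^{1/2}\chi_1(\det g)\Phi((0,1)g)$ in the induced model, where
$$\Phi(x_1,x_2)=\frac{1}{\chi_1(x_2)|x_2|}\cdot\begin{cases}\chi_2(x_1)\mathbf 1_{|x_1|=p^{-m}|x_2|}&l\ge1,\\ \chi_2(x_2)\mathbf 1_{|x_1|\le p^{-m}|x_2|}&l=0.\end{cases}$$
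It is fixed by $K_1(p^n)$. By the Jacquet integral, $W_\pi(a(r)g)$ is a constant multiple of
$$\chi_2(r)|r|^{1/2}\int v(wn(x)g)\psi(-rx)\,dx.$$
Write $\kappa$ as $n(-b)wn(-c_0)$ times a diagonal element of $K$, with $b,c_0\in\Z_p$. The definition of $\J$ gives $c:=c_0D'\in D\Z_p$. Up to a constant factor,
$$v(wn(x)g)=\Phi\big(p^e(x-b),\,1+c_0(x-b)\big).$$
Put $x=b+D't$. Since $|c|<1$, the right side is a constant multiple of $\varphi_{\xi,0,c}(t)$. This proves the formula for some constant $\epsilon$. Plancherel's theorem and \eqref{e:AL} give $|\epsilon|=1$.

Every $c\in D\Z_p$ occurs in this way, and replacing $\pi$ by $\tilde\pi$ conjugates $\varphi_{\xi,0,c}$. So the third part follows from the first two, \eqref{e:AL} and the Iwasawa decomposition.
\end{proof}

Let $Q\in\Q_p[t]$ and $U\in\Z_p[t]$. We say that a function $u$ on $\Z_p$ has \emph{frequency} $Q/U$ if, on each class modulo $p$, either $u=0$, or $|u|=|U|=1$ and
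\begin{equation}\label{e:freq}
u(t+s)=u(t)\,\psi\Big(\sum_{i\ge0}\frac{\rho_i(t)s^{i+1}}{i+1}\Big)\qquad(s\in p\Z_p).
\end{equation}
Here $\rho_i(t)$ are the Taylor coefficients of $Q/U$ at $t$. For $l\ge1$, the function $\varphi_{\xi,0,c}$ has frequency
\begin{equation}\label{e:phifreq}
\frac\beta t-\frac{(B+\beta)c}{1+ct}=\frac{\beta-Bct}{t(1+ct)}.
\end{equation}

\begin{lemma}\label{l:loc}
Let $\alpha\mid P$. The restriction of $\varphi_{\xi,b,c}$ to a coset of $\alpha\Z_p$ has Fourier transform supported in a ball of radius $\max(\alpha,L/\alpha)$ inside $R^{-1}\Z_p$. For $\alpha=1$ this ball is $-Bc+L^{-1}\Z_p$.
\end{lemma}

\begin{proof}
We may take $b=0$. Since $|Bc^2|\le L$ and $p\mid c$, the power series $B(ct-\log(1+ct))$ has coefficients in $L^{-1}\Z_p$. Hence $\varphi_{\xi,0,c}(t)\psi(Bct)$ has period $L$. As $|Bc|\le R$, this settles the case $\alpha=1$ and shows that $\varphi_{\xi,0,c}$ has period $R$.

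Let $\alpha\ge p$. The left side of \eqref{e:phifreq} gives $|\rho_i|\le L$ for $i\ge1$. So for $s\in\alpha\Z_p$, the terms of \eqref{e:freq} with $i\ge1$ change by elements of $\Z_p$ when $s$ is shifted by a multiple of $\max(\alpha,L/\alpha)$.
\end{proof}

\subsection{An oscillatory integral}
Let $\|Q\|$ be the largest absolute value of a coefficient of $Q$.

\begin{lemma}\label{l:osc}
Let $u$ have frequency $Q/U$, where $\deg Q\le2$ and $X=\|Q\|\ge1$. Let $\Delta=Q'^2-2QQ''$ be the discriminant. Put $\Lambda=\max(|\Delta|^{1/2},X^{2/3})$ if $|Q''|=X$, and $\Lambda=X$ otherwise. Then
\begin{equation}\label{e:osc1}
\int_{\Z_p}u(t)\,dt\ll_p\Lambda^{-1/2}.
\end{equation}
Moreover, for every power $\alpha\ge1$ of $p$,
\begin{align}
\iint_{|t-t'|=1/\alpha}u(t)u(t')\,dt\,dt'&\ll_p\frac\alpha X,\label{e:osc2}\\
\iint_{|t-t'|\le1/\alpha}u(t)u(t')\,dt\,dt'&\ll_p\frac\alpha{\min(X,\alpha^3)}.\label{e:osc3}
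\end{align}
\end{lemma}

\begin{proof}
For $Y>0$ we have
\begin{equation}\label{e:sub}
\vol\{t\in\Z_p:|Q(t)|\le Y\}\ll\min\big((Y/X)^{1/2},\,Y|\Delta|^{-1/2}\big).
\end{equation}
Indeed, a set of volume $v$ contains three points at mutual distances greater than $v/3$, and Lagrange interpolation gives the first bound. The second holds because $|Q(t)|$ is at least $|\Delta|^{1/2}$ times the distance from $t$ to the nearest root in $\overline\Q_p$.

Define
$$\mathcal C=\{t\in\Z_p:|Q(t)|\le p^2\max(|Q'(t)|^{1/2},X^{1/3})\}.$$
We claim that
\begin{equation}\label{e:crit}
\vol\mathcal C\ll_p\Lambda^{-1/2},\qquad \operatorname{diam}\mathcal C\ll_p\Lambda/X.
\end{equation}
Let $t\in\mathcal C$. Suppose first that $|Q''|=X$. From $|Q'(t)|^2\le\max(|\Delta|,X|Q(t)|)$ we get $|Q'(t)|\ll_p\Lambda$, and hence $|Q(t)|\ll_p\Lambda^{1/2}$. The first of these bounds the diameter. The second bounds the volume, by \eqref{e:sub}.

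Suppose next that $|Q''|<X$. Then $X=\max(|Q(t)|,|Q'(t)|)$ and $|Q(t)|\ll_pX^{1/2}$. So either $X\ll_p1$, or $|Q'(t)|=X$ and $|\Delta|=X^2$. In both cases \eqref{e:crit} follows.

Now let $I$ be a coset of $p\alpha\Z_p$ on which $u\neq0$. Suppose that $t\in I\setminus\mathcal C$ and $|Q(t)|>p\alpha$. We have
$$|\rho_0(t)|=|Q(t)|,\qquad|\rho_1(t)|\le\max(|Q(t)|,|Q'(t)|),\qquad|\rho_i(t)|\le X.$$
Also $|s^{i+1}/(i+1)|\le p|s|^3$ for $i\ge2$ and $s\in p\Z_p$. Hence, for $|s|\le p/|Q(t)|$, the terms of \eqref{e:freq} with $i\ge1$ lie in $\Z_p$. The remaining term is a non-trivial character of this ball. So $t$ lies in a ball inside $I$ over which $u$ has integral zero. Discarding the maximal such balls gives
\begin{equation}\label{e:vanish}
\Big|\int_Iu\Big|\le\vol\big(I\cap(\mathcal C\cup\{|Q|\le p\alpha\})\big).
\end{equation}
Therefore
$$\sum_I\Big|\int_Iu\Big|\ll_p\Lambda^{-1/2}+(\alpha/X)^{1/2}.$$
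Since $X^{2/3}\le\Lambda\le X$, this proves \eqref{e:osc1}. It also shows that both double integrals are
$$\ll_p\alpha^{-1}\big(X^{-1/3}+(\alpha/X)^{1/2}\big)\ll\alpha/\min(X,\alpha^3).$$

It remains to prove \eqref{e:osc2} for $X>\alpha^3$. In that case $\{|Q|\le p\alpha\}\subset\mathcal C$. By \eqref{e:vanish}, the integral is bounded by the volume of $\{(t,t')\in\mathcal C^2:|t-t'|=1/\alpha\}$. By \eqref{e:crit}, this set is empty unless $\Lambda^{-1}\ll_p\alpha/X$, and its volume is $\ll_p\Lambda^{-1}$.
\end{proof}

\subsection{The size of the Whittaker newform}
In the present notation, $\pi$ is of Airy type if $l\ge2$ and $\beta(B+\beta)$ is a square. The next result is in substance due to Assing \cite{As}. We include a proof of the form that we need.

\begin{proposition}\label{p:size}
We have $h(\pi)\asymp_pN^{1/4}L^{-1/3}$ if $\pi$ is of Airy type, and $h(\pi)\asymp_pN^{1/4}L^{-1/2}$ otherwise. Given $c\in D\Z_p$ and $r_0\in-Bc+L^{-1}\Z_p$, there are $j_+,j_-\in\Z_p$ such that
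\begin{equation}\label{e:pointwise}
\widehat\varphi_{\xi,b,c}(r_0+j/L)\ll_pL^{-1/2}\max_\pm\gcd(j-j_\pm,L)^{1/4}\qquad(j\in\Z_p).
\end{equation}
\end{proposition}

\begin{proof}
We may take $b=0$. Write $\varphi=\varphi_{\xi,0,c}$. The upper bounds are trivial if $l\le1$, so let $l\ge2$ and $|r+Bc|\le L$. The function $u(t)=\varphi(t)\psi(-rt)$ has frequency $Q(t)/(t(1+ct))$, where
$$Q(t)=\beta-(r+Bc)t-rct^2,\qquad \Delta=\big(r+(B+2\beta)c\big)^2-4\beta(B+\beta)c^2.$$
Since $|rc|\le R/D\le L$, we have $\|Q\|=L$.

If $|rc|<L$, then $\Lambda=L$. If $|rc|=L$, then $M=D^2L$ and $|c|=1/D$, so $|\beta(B+\beta)c^2|=L^2$. In this case, if $\pi$ is not of Airy type, then $|\Delta|=L^2$ and again $\Lambda=L$. If $\pi$ is of Airy type, then $\Delta=(r-r_+)(r-r_-)$ with
$$r_\pm=-(B+2\beta)c\pm2c\sqrt{\beta(B+\beta)},\qquad|r_+-r_-|=|r_\pm+Bc|=L,$$
and so $|\Delta|\ge L\min_\pm|r-r_\pm|$. Now \eqref{e:osc1} gives \eqref{e:pointwise}. Together with Lemma \ref{l:kirillov} and $|r|\le R$, it gives the upper bounds for $h(\pi)$.

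For the lower bounds take $c=D$. If $R=L$, then $n$ is odd and the bound $h(\pi)\ge1$ suffices. If $R>L$, then $|r|=R$ on the support of $\widehat\varphi$. This support has volume at most $L$, so Plancherel's theorem gives $h(\pi)\gg(R/L)^{1/2}$.

Finally, let $\pi$ be of Airy type, and take $r=r_+$. Then $Q=-r_+c(t-t_0)^2$ with $t_0$ a unit. By \eqref{e:freq}, $u$ is constant on $I=t_0+\alpha\Z_p$, where $\alpha=p^{\lceil l/3\rceil+1}$. By Fourier inversion,
$$\frac1\alpha=\Big|\int_Iu\Big|\le\frac1\alpha\int_{|r'-r_+|\le\alpha}|\widehat\varphi(r')|\,dr'\le\sup|\widehat\varphi|.$$
Hence $h(\pi)\gg_pR^{1/2}L^{-1/3}$.
\end{proof}

\subsection{Comparing two twists}

\begin{proposition}\label{p:gram}
Let $\xi,\xi'$ have conductor $L$, and put $u=\varphi_{\xi,b,c}\,\overline{\varphi_{\xi',b',c'}}$. For $\alpha\mid\alpha_0$ we have, uniformly in $b,b',c,c'$,
$$\iint_{\gcd(t-t',\alpha_0)=\alpha}u(t)u(t')\,dt\,dt'\ll_p\frac{\alpha}{\cond(\xi\overline{\xi'})}.$$
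\end{proposition}

\begin{proof}
We may assume that $\cond(\xi\overline{\xi'})\ge p^2$, so that this conductor equals $|\beta-\beta'|$. Since $\varphi_{\xi,b,c}$ is locally constant in $b$, we may also assume $b\ne b'$. By \eqref{e:phifreq}, $u$ has frequency $Q(t)/((t-b)(t-b')E(t))$, where
\begin{align*}
E(t)&=(1+c(t-b))(1+c'(t-b')),\\
Q(t)&=(\beta-Bc(t-b))(t-b')(1+c'(t-b'))\\
&\qquad-(\beta'-Bc'(t-b'))(t-b)(1+c(t-b)).
\end{align*}
The cubic terms cancel, so $\deg Q\le2$. Direct substitution gives
$$\frac{Q(b)}{E(b)}-\frac{Q(b')}{E(b')}=(\beta-\beta')(b-b').$$
The polynomial $E$ has integral coefficients and takes unit values on $\Z_p$. So the left side has absolute value at most $\|Q\|\,|b-b'|$, and therefore $\|Q\|\ge|\beta-\beta'|$. For $\alpha<\alpha_0$ we apply \eqref{e:osc2}. For $\alpha=\alpha_0$ we apply \eqref{e:osc3}, noting that $\alpha_0^3\gg_pL\ge|\beta-\beta'|$.
\end{proof}

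\section{Mean values of Hecke eigenvalues}\label{s:mean}

\subsection{Notations}
From now on $(N,M)$ is admissible and $L=N/M$. The letters $m,n$ become summation variables. We write
$$X\lesssim Y\qquad\text{for}\qquad X\ll_{k,\eps}N^\eps\rad(N)^{O(1)}Y.$$
A product over $p\mid N$ of the estimates of Section \ref{s:local} is an estimate of this kind. The lengths of all finite sums are bounded by a fixed power of $N$.

Put $\F_0=\F(M,M)$, and let $\E$ denote the average over $f\in\F_0$. Let $\chi$ be primitive modulo $M$ with $\chi(-1)=(-1)^k$. Then $S_k(M,\chi)$ is spanned by newforms, and by \cite{CO} its dimension is
$$\frac{k-1}{12}M\prod_{p\mid M}(1+p^{-1})+O_\eps(M^\eps).$$
Hence $|\F_0|\gtrsim M^2$ when $\F_0$ is non-empty, as we shall assume.

\begin{lemma}\label{l:twist}
Let $L'\mid M/\rad(M)$. Twisting gives a bijection from the pairs $(f,\eta)$, with $f\in\F_0$ and $\eta$ primitive modulo $L'$, onto $\F(ML',M)$.
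\end{lemma}

\begin{proof}
By \cite[Lemma 2.36]{Sa}, a form in $\F(ML',M)$ has local component $\chi_1\boxplus\chi_2$ at each $p\mid M$. The characters are unitary, and their conductors are the $p$-parts of $M$ and $L'$. Exactly one primitive Dirichlet character twists every $\chi_2$ into an unramified character. It has conductor $L'$, and the twisted form lies in $\F_0$. Conversely, every twist of a form in $\F_0$ by a character of conductor $L'$ has local components of this shape.
\end{proof}

For $N=p^{v}$ with $v$ even and $L\ge p^2$, the class of $L\beta$ modulo $p$ is equidistributed among the non-zero classes as $\xi$ varies. Since $(B+\beta)/B$ is a square, exactly half of the twists are of Airy type.

\subsection{A large sieve for sparse sequences}

\begin{proposition}\label{p:sieve}
Let $Q\mid M$. Let $\mathcal S_i$ be finitely many disjoint sets of positive integers up to $Y$ and coprime to $N$, each with at most $Z$ elements. Let $v_i\in(\Z/M\Z)^\times$. Suppose that the class of $mv_i^2$ modulo $Q$ is the same for all $i$ and all $m\in\mathcal S_i$. For complex numbers $a_m$, put $s_i^2=\sum_{m\in\mathcal S_i}|a_m|^2$. Then
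$$\E\Big|\sum_i\chi_f(v_i)\sum_{m\in\mathcal S_i}a_m\lambda_f(m)\Big|^2\lesssim\sum_is_i^2+\Big(\frac{Y}{M^2Q}+\frac ZM\Big)\Big(\sum_is_i\Big)^2.$$
\end{proposition}

\begin{proof}
We may assume that $Q\mid M/\rad(M)$ and that all $m$ lie in $(Y/2,Y]$. Call the linear form $\mathcal L(f)$. By hypothesis, $|\mathcal L(f)|$ does not change when $f$ is twisted by a character modulo $Q$. By Lemma \ref{l:twist}, these twists $f'$ are distinct newforms of level dividing $MQ$. So the functions $y^{k/2}f'$ with a given character are orthogonal on $\Gamma_0(MQ)\backslash\mathbb H$. Their squared norms with respect to $dx\,dy/y^2$ are $\lesssim MQ$.

Define
$$\gamma_m=(mY)^{-1/2}\int_{1/Y}^{2/Y}(my)^{k/2}e^{-2\pi my}\frac{dy}{y^2}\asymp_k1,\qquad A_i(x)=\sum_{m\in\mathcal S_i}\frac{\overline{a_m}}{\gamma_m}e(mx).$$
For a character $\chi$ modulo $M$ with $\chi(-1)=(-1)^k$, put
\begin{align*}
\Psi_\chi(z)&=\mathbf 1_{[1/Y,2/Y]}(y)\sum_i\overline\chi(v_i)A_i(x),\\
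\mathcal P_\chi(z)&=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(MQ)}\overline\chi(d)\Big(\frac{cz+d}{|cz+d|}\Big)^{-k}\Psi_\chi(\gamma z),
\end{align*}
where $(c,d)$ is the bottom row of $\gamma$. If $f'$ has character $\chi$, unfolding gives $\langle y^{k/2}f',\mathcal P_\chi\rangle=Y^{1/2}\mathcal L(f')$. Bessel's inequality therefore yields
\begin{equation}\label{e:bessel}
YQ\sum_{f\in\F_0}|\mathcal L(f)|^2\lesssim MQ\sum_\chi\|\mathcal P_\chi\|^2.
\end{equation}

We unfold $\|\mathcal P_\chi\|^2$. The identity coset contributes $O(Y\sum_is_i^2)$. The other cosets contribute
$$\sum_{\substack{c>0\\MQ\mid c}}\ \sum_{\substack{d\bmod c\\(d,c)=1}}\overline\chi(d)\int_{\mathbb H}\overline{\Psi_\chi\Big(z-\frac dc\Big)}\,\Psi_\chi\Big(\frac{\bar d}c-\frac1{c^2z}\Big)\Big(\frac z{|z|}\Big)^{-k}\frac{dx\,dy}{y^2}.$$
The integrand vanishes unless $1/Y\le y\le2/Y$ and $|z|\le\sqrt2/c$. This forces $c\le\sqrt2Y$, and it confines $z$ to a set of measure $O(Y/c)$.

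Expand the two factors $\Psi_\chi$ with indices $i,j$, and sum over $\chi$. This gives a factor $O(M)$ and the condition $d\equiv\pm v_i\overline{v_j}\pmod M$. For real $x$ and any $d_0$, orthogonality gives
$$\sum_{\substack{d\bmod c\\d\equiv d_0\ (M)}}\Big|A_i\Big(x\pm\frac dc\Big)\Big|^2\ll\frac cMB_i(c),\qquad B_i(c)=\sum_{\substack{m,m'\in\mathcal S_i\\m\equiv m'\ (c/M)}}|a_ma_{m'}|.$$
Apply Cauchy--Schwarz in $d$, and then Minkowski's inequality in $c$. The total contribution of these cosets to $\sum_\chi\|\mathcal P_\chi\|^2$ is
$$\ll Y\sum_c\Big(\sum_iB_i(c)^{1/2}\Big)^2\le Y\Big(\sum_i\Big(\sum_cB_i(c)\Big)^{1/2}\Big)^2.$$
There are $O(Y/(MQ))$ values of $c$. A pair $m\neq m'$ is counted for $O(Y^\eps)$ of them, by the divisor bound. Hence $\sum_cB_i(c)\lesssim(Y/(MQ)+Z)s_i^2$, and
$$\sum_\chi\|\mathcal P_\chi\|^2\lesssim YM\sum_is_i^2+Y\Big(\frac Y{MQ}+Z\Big)\Big(\sum_is_i\Big)^2.$$
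We insert this in \eqref{e:bessel} and use $|\F_0|\gtrsim M^2$.
\end{proof}

\subsection{Sums along progressions}
Let $f\in\F_0$. For $p\mid N$ write $\pi_p=\chi_{1,p}\boxplus\nu_p$, with $\nu_p$ unramified. For positive $r\in\Z[1/N]$, let $r'$ be the part of $r$ coprime to $N$, and put
$$\lambda(r)=\lambda_f(r')\prod_{p\mid N}\nu_p(r).$$
The product has modulus $1$ and depends only on $f$ and $r/r'$.

\begin{proposition}\label{p:prog}
Let $d^2\mid M$ and $J\ge1$. Let $\mathcal A$ be the set of positive integers up to $dJ$ in a reduced residue class modulo $d$. Let $|c_n|\le1$, with $c_n$ independent of $f$. Then
\begin{equation}\label{e:sixth}
\E\int_0^1\Big|\sum_{n\in\mathcal A}c_n\lambda(n)e(nx)\Big|^6dx\lesssim J^3\Big(1+\frac{J^2}M\Big)^{3/2}.
\end{equation}
If $1\le h\le dJ$ and $d\mid h$, then
\begin{equation}\label{e:shift}
\E\Big|\sum_{n\in\mathcal A}c_n\lambda(n+h)\overline{\lambda(n)}\Big|^2\lesssim J\Big(1+\frac{J^3}{M^2}\Big).
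\end{equation}
\end{proposition}

\begin{proof}
Only $O(N^\eps)$ integers up to $2dJ$ divide $N^\infty$. So we may fix the part of $n$ composed of primes dividing $N$, and likewise for $n+h$. These parts are coprime to $d$.

We begin with \eqref{e:shift}. Let $n'$ and $n''$ be the parts of $n$ and $n+h$ coprime to $N$. The Hecke relations give
$$\lambda_f(n'')\overline{\lambda_f(n')}=\sum_{g\mid(n',n'')}\chi_f(g\overline{n'})\,\lambda_f(n'n''/g^2).$$
Since $g\mid h$, we may fix $g$ as well. Distinct $n$ then give distinct $m=n'n''/g^2$. Put $v=g\overline{n'}$. Modulo $d^2$, the number $mv^2$ is a fixed multiple of $1+h\bar n$, which is constant on $\mathcal A$. Proposition \ref{p:sieve} with $Q=d^2$, $Y=2d^2J^2$ and $Z=1$ gives the bound $J+J^4/M^2+J^2/M$. This proves \eqref{e:shift}.

For \eqref{e:sixth}, we divide out the fixed part of $n$, and so assume that $c_n$ is supported on $(n,N)=1$. The integral equals
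$$\sum_s\Big|\sum_{n_1+n_2+n_3=s}\ \prod_{i=1}^3c_{n_i}\lambda_f(n_i)\Big|^2.$$
Applying the Hecke relation twice expresses $\prod_i\lambda_f(n_i)$ as a sum of terms $\chi_f(g)\lambda_f(n_1n_2n_3/g^2)$. The terms correspond to distinct triples $(g_{12},g_{13},g_{23})$ with
\begin{equation}\label{e:gcd}
g=g_{12}g_{13}g_{23},\qquad g_{12}g_{13}\mid n_1,\qquad g_{12}g_{23}\mid n_2,\qquad g_{13}g_{23}\mid n_3.
\end{equation}
Let $\mathcal N(g)$ be the number of solutions $(n_i,g_{ij})$ of \eqref{e:gcd} with all $n_i\in\mathcal A$ coprime to $N$.

If $n_i=b+dj_i$, then
$$n_1n_2n_3\equiv b^3+b^2d(j_1+j_2+j_3)\pmod{d^2}.$$
So for fixed $s$ and $g$, the integers $m=n_1n_2n_3/g^2$ lie in one class modulo $d^2$. There are $O(J^2)$ of them, and each arises $O(N^\eps)$ times. We apply Proposition \ref{p:sieve} to this single set, with $Q=d^2$ and $Y=(dJ)^3$. Since $d\le M^{1/2}$,
$$1+\frac Y{M^2Q}+\frac ZM\ll\Big(1+\frac{J^2}M\Big)^{3/2}.$$
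Sum over $s$ and apply Minkowski's inequality in $g$. It then remains to show that
\begin{equation}\label{e:count}
\Big(\sum_g\mathcal N(g)^{1/2}\Big)^2\lesssim J^3.
\end{equation}

Restrict to dyadic ranges $g_{ij}\asymp G_{ij}$. By symmetry, let $G_{12}$ be the largest. The number of possible pairs $(n_1,n_2)$ is $\lesssim\Pi:=J(J/G_{12}+1)$. Each pair allows $O(N^\eps)$ triples $(g_{ij})$, and then $O(J/(G_{13}G_{23})+1)$ values of $n_3$. By Cauchy--Schwarz, the left side of \eqref{e:count} is
$$\lesssim\min(G_{12}G_{13}G_{23},\Pi)\cdot\Pi\cdot\Big(\frac J{G_{13}G_{23}}+1\Big).$$
There are three cases.
\begin{itemize}
\item If $G_{12}\ge J$, then $\Pi\ll J$, and the bound is $O(\Pi^2J)=O(J^3)$.
\item If $G_{12}<J$ and $G_{13}G_{23}\le J$, the first entry of the minimum gives $O(J^3)$.
\item If $G_{13}G_{23}>J$, then $G_{12}>J^{1/2}$, and the bound is $O(\Pi^2)=O(J^3)$.
\end{itemize}
This proves \eqref{e:count}.
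\end{proof}

\section{The global argument}

\subsection{Notations}
We now let $D,R,P,\alpha_0$ be the products over $p\mid N$ of the quantities in \eqref{e:param}. The relations \eqref{e:div} still hold, and
$$DR=M,\qquad L^{1/2}\le P\lesssim L^{1/2},\qquad D\lesssim(M/L)^{1/2},\qquad\alpha_0\le L^{1/3}.$$
Let $V$ be the space of functions on $\Z/R\Z$, with the inner product given by the uniform probability measure. For $\varphi\in V$ and $r\in R^{-1}\Z$, put
$$\widehat\varphi(r)=\frac1R\sum_{t\bmod R}\varphi(t)e(rt).$$
For a product of local functions, this is the product of the local Fourier transforms.

Let $f\in\F_0$ have representation $\pi$, and let $\xi$ be a primitive character modulo $L$. View $\xi$ as a character of $\widehat\Z^\times$, and extend it to an idele class character $\xi_\A$ of finite order. Let $f_\xi$ be the newform of $\pi\otimes\xi_\A$. By Lemma \ref{l:twist}, the forms $f_\xi$ run once through $\F(N,M)$.

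Let $\varphi_{\xi,b,c}\in V$ be the product of the functions \eqref{e:phi}, where at $p$ we take $\chi=\chi_{1,p}|_{\Z_p^\times}$. Here $b$ runs over $\prod_{p\mid N}\Z_p$ and $c$ over $D\prod_{p\mid N}\Z_p$. For $z=x+iy$, define a linear functional on $V$ by
\begin{equation}\label{e:T}
T_z(\varphi)=\sum_{0<r\in R^{-1}\Z}\lambda(r)\kappa_y(r)e(rx)\widehat\varphi(r),\qquad\kappa_y(r)=\frac{(ry)^{k/2}e^{-2\pi ry}}{r^{1/2}}.
\end{equation}
\emph{It depends on $f$ but not on $\xi$.}

We always have $y\ge1/(4D)$. So the terms with $ry>2N^\eps$ are negligible, and we drop them when estimating. On the remaining terms, Deligne's bound gives $\lambda(r)\lesssim1$. Also $\kappa_y(r)\ll\min(y^{1/2},r^{-1/2})$.

\subsection{The Whittaker expansion}
Define
$$S(f_\xi)=\sup\big\{|T_z(\varphi_{\xi,b,c})|:\ x\in\R,\ 1/(2D)\le y\le P,\ b,\ c\big\}.$$

\begin{proposition}\label{p:reduce}
There is a set of $O(N^\eps)$ permutations $\sigma$ of $\F(N,M)$ such that every $f'\in\F(N,M)$ satisfies
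$$0\le\|f'\|_\infty-\|W_{f'}\|_\infty\lesssim L^{1/4}+\max_\sigma S(\sigma f').$$
\end{proposition}

\begin{proof}
Let $\pi'$ be the representation of $f'$. Let $W=W_\infty\prod_pW_{\pi'_p}$, where $W_\infty$ has weight $k$ and $W_\infty(a(y))=y^{k/2}e^{-2\pi y}\mathbf 1_{y>0}$. Put
$$\phi_{f'}(g)=\sum_{r\in\Q^\times}W(a(r)g).$$
By \cite[Lemma 2.17]{Sa}, this is the usual adelization of $f'$, up to a right translation and a scalar of modulus $1$. Hence $\sup|\phi_{f'}|=\|f'\|_\infty$.

For $p\mid N$, let $\omega^{(p)}$ be the idele class character of finite order that agrees with $\omega_{\pi'}$ on $\Z_p^\times$ and is unramified at the other primes. Let $\sigma_pf'$ be the newform of $\pi'\otimes(\omega^{(p)})^{-1}$. Up to unramified twists, this replaces $\pi'_p$ by its contragredient and leaves the other finite components unchanged. So the $\sigma_p$ are commuting involutions of $\F(N,M)$, and they preserve $\|W_{f'}\|_\infty$. Let $\sigma$ run over the group that they generate. Uniqueness of newvectors and \eqref{e:AL} give
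$$|\phi_{f'}(gw_{v_p(N)})|=|\phi_{\sigma_pf'}(g)|,$$
where $w_{v_p(N)}$ is placed at $p$.

By strong approximation and reduction theory, $\sup|\phi_{f'}|$ may be computed on the elements
$$g=n(x)a(y)\prod_{p\mid N}g_p,\qquad y\ge1/2,\quad g_p\in\GL_2(\Z_p)\,a(p^{\lfloor v_p(N)/2\rfloor}).$$
By the first part of Lemma \ref{l:kirillov}, we may assume that each $g_p$ lies in the local set $\J$, after replacing $f'$ by some $\sigma f'$. Write $\sigma f'=f_\xi$.

Choose $D'\mid D$ with the valuations required in the second part of that lemma, and replace $r$ by $r/D'$ in the expansion. The local components of $\xi_\A$ cancel, because $\xi_\A(r)=1$. For $r\in R^{-1}\Z$, the local additive characters combine to $e(x_1r)$ with a fixed $x_1\in\Z[1/N]$. Since $r'^{-1/2}\prod_{p\mid N}|r|_p^{1/2}=r^{-1/2}$, we obtain
$$|\phi_{f_\xi}(g)|=|T_{z'}(\varphi_{\xi,0,c})|,\qquad z'=x_1+\frac{x+iy}{D'}.$$
Here $y':=\operatorname{Im}z'\ge1/(2D)$. If $y'\le P$, this is at most $S(f_\xi)$.

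Suppose that $y'>P$. By Lemma \ref{l:loc}, the sum \eqref{e:T} runs over $r=r_0+j/L$, where $0<r_0\le1/L$ and $j\ge0$. The term $j=0$ is a value of $W$, up to a scalar of modulus $1$. So it is at most $\|W_{f'}\|_\infty$ in absolute value.

The other terms have $j\le J:=2N^\eps L^{1/2}$ and $\kappa_{y'}(r)\ll(L/j)^{1/2}$. By \eqref{e:pointwise} and the Chinese remainder theorem, their sum is
$$\lesssim\max_{j_*}\sum_{1\le j\le J}\frac{\gcd(j-j_*,L)^{1/4}}{j^{1/2}}\ll\sum_{q\mid L}q^{1/4}\Big(1+\frac{J^{1/2}}q\Big)\lesssim L^{1/4}.$$
The proposition follows.
\end{proof}

\subsection{A maximal inequality}
Let $\alpha\mid A\mid R$. An \emph{$(\alpha,A)$-cell} is a set
$$\omega=(t_0+\alpha\Z)\times(r_0+A^{-1}\Z)\subset\Z\times R^{-1}\Z.$$
Let $V_\omega$ be the space of $\varphi\in V$ that are supported on the first factor and have $\widehat\varphi$ supported on the second. It has the orthonormal basis
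\begin{equation}\label{e:basis}
t\mapsto A^{1/2}e(-r_0t)\mathbf 1_{t\equiv t_1\ (A)},\qquad t_1\bmod A,\quad t_1\equiv t_0\ (\alpha).
\end{equation}
For fixed $(\alpha,A)$, the space $V$ is the orthogonal sum of the $V_\omega$.

We reserve the letter $\theta$ for $(P,P)$-cells. The space $V_\theta$ is spanned by one unit vector $u_\theta$, which we call a \emph{wave packet}. By Lemma \ref{l:loc}, $\varphi_{\xi,b,c}$ is a combination of at most $P$ wave packets, with coefficients of modulus $P^{-1/2}$. So every linear functional $T$ on $V$ satisfies
\begin{equation}\label{e:light}
|T(\varphi_{\xi,b,c})|\le P^{1/2}\max_\theta|T(u_\theta)|.
\end{equation}

For $\alpha\mid\alpha_0$, let $\Omega_\alpha$ be the set of $(\alpha,L/\alpha)$-cells. By \eqref{e:div}, each $\omega\in\Omega_\alpha$ is a union of $L/\alpha^2$ cells $\theta$. The squared norm of $T$ on $V_\omega$ is
$$\mu_T(\omega)=\sum_{\theta\subset\omega}|T(u_\theta)|^2.$$

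\begin{proposition}\label{p:max}
For every linear functional $T$ on $V$,
$$\sum_\xi\ \sup_{b,c}|T(\varphi_{\xi,b,c})|^4\lesssim\sum_{\alpha\mid\alpha_0}\alpha\sum_{\omega\in\Omega_\alpha}\mu_T(\omega)^2,$$
where $\xi$ runs over the primitive characters modulo $L$.
\end{proposition}

\begin{proof}
Choose $b$ and $c$ for each $\xi$, and call the resulting function $\varphi_\xi$. Define
$$\Phi_{\xi,\alpha}(t,t')=\varphi_\xi(t)\varphi_\xi(t')\mathbf 1_{\gcd(t-t',\alpha_0)=\alpha}.$$
Then
\begin{equation}\label{e:square}
T(\varphi_\xi)^2=\sum_{\alpha\mid\alpha_0}(T\otimes T)(\Phi_{\xi,\alpha}).
\end{equation}
By Lemma \ref{l:loc}, the restriction of $\varphi_\xi$ to a class modulo $\alpha$ lies in a single $V_\omega$ with $\omega\in\Omega_\alpha$. Restricting further to a class modulo $\alpha_0$ preserves $V_\omega$, because $\alpha_0\mid P$. Hence
$$\Phi_{\xi,\alpha}\in\bigoplus_{\omega\in\Omega_\alpha}V_\omega\otimes V_\omega.$$
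The squared norm of $T\otimes T$ on this space is $\sum_\omega\mu_T(\omega)^2$.

The inner product $\langle\Phi_{\xi,\alpha},\Phi_{\xi',\alpha}\rangle$ is the product of the local integrals in Proposition \ref{p:gram}. Therefore
$$\sum_{\xi'}|\langle\Phi_{\xi,\alpha},\Phi_{\xi',\alpha}\rangle|\lesssim\alpha\sum_{\xi'}\frac1{\cond(\xi\overline{\xi'})}\lesssim\alpha.$$
By Schur's test, the Gram matrix of the $\Phi_{\xi,\alpha}$ has norm $\lesssim\alpha$. It follows that
$$\sum_\xi|(T\otimes T)(\Phi_{\xi,\alpha})|^2\lesssim\alpha\sum_{\omega\in\Omega_\alpha}\mu_T(\omega)^2.$$
We conclude by applying Cauchy--Schwarz to \eqref{e:square}.
\end{proof}

\subsection{Moments of wave packets}
Let
$$\mathcal D=\{x+iy:\ 0\le x\le1,\ 1/(4D)\le y\le2P\},\qquad d^*z=D\,\frac{dx\,dy}y.$$

\begin{proposition}\label{p:moments}
We have
\begin{equation}\label{e:m6}
\E\int_{\mathcal D}\sum_\theta|T_z(u_\theta)|^6\,d^*z\lesssim M.
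\end{equation}
For $\alpha\mid\alpha_0$, $\omega\in\Omega_\alpha$ and $z\in\mathcal D$, we can write $\mu_{T_z}(\omega)=\mu_z^0(\omega)+\mu_z^1(\omega)$, where
\begin{equation}\label{e:var}
0\le\mu^0_z(\omega)\lesssim\frac L{\alpha^2},\qquad\E\int_{\mathcal D}\sum_{\omega\in\Omega_\alpha}|\mu_z^1(\omega)|^2\,d^*z\lesssim M+\frac{LN^{1/2}}{\alpha^3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $A=P$ or $A=L/\alpha$. Fix $y$, and fix one of the $R/A$ classes $r_0+A^{-1}\Z$. Put
$$\Theta(x)=\sum_{0<r\in r_0+A^{-1}\Z}\lambda(r)\kappa_y(r)e(rx).$$
The function $|\Theta|$ has period $A$. The value of $T_z$ on the vector \eqref{e:basis} has modulus $A^{-1/2}|\Theta(x+t_1)|$.

Let $d$ be the denominator of $Ar_0$. Then $d\mid R/P$, so $d^2\mid M$. Write $r=n/(Ad)$. The integer $n$ runs over a set $\mathcal A$ as in Proposition \ref{p:prog}, with
$$J=2N^\eps A/y,\qquad1\le J\lesssim AD.$$
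Moreover, $\lambda(r)$ equals $\lambda(n)$ times a scalar of modulus $1$ that is independent of $n$.

First take $A=P$, so that $J\lesssim M^{1/2}$. By \eqref{e:sixth} and $\kappa_y(r)\ll y^{1/2}$,
$$\E\int_0^1\sum_{t_1\bmod P}P^{-3}|\Theta(x+t_1)|^6dx\lesssim P^{-2}y^3J^3\lesssim P.$$
We sum over the $R/P$ classes and integrate against $D\,dy/y$. Since $DR=M$, this gives \eqref{e:m6}.

Next take $A=L/\alpha$, so that $J\lesssim N^{1/2}/\alpha$. Summing over the basis \eqref{e:basis} gives
$$\mu_{T_z}(\omega)=\frac1\alpha\sum_{h\in\Z}C_h\,e\Big(\frac{h(x+t_0)}\alpha\Big),$$
where
$$C_h=\sum_{\substack{0<r_1,r_2\in r_0+A^{-1}\Z\\r_1-r_2=h/\alpha}}\lambda(r_1)\overline{\lambda(r_2)}\kappa_y(r_1)\kappa_y(r_2).$$
Let $\mu_z^0(\omega)=C_0/\alpha$. Then $\mu_z^0(\omega)\lesssim yJ/\alpha\lesssim L/\alpha^2$.

There are $O(N^\eps\alpha/y)$ relevant non-zero values of $h$, and $C_{-h}=\overline{C_h}$. In the variable $n$ the shift is $hAd/\alpha$, a multiple of $d$. So Parseval's identity and \eqref{e:shift} give
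$$\E\int_0^1\sum_{t_0\bmod\alpha}|\mu_z^1(\omega)|^2dx=\frac1\alpha\sum_{h\neq0}\E|C_h|^2\lesssim yJ\Big(1+\frac{J^3}{M^2}\Big)\lesssim A\Big(1+\frac{N^{3/2}}{\alpha^3M^2}\Big).$$
Summing over the $R/A$ classes and integrating against $D\,dy/y$ proves \eqref{e:var}.
\end{proof}

\subsection{The proof of Theorem B}
Let $H>0$ be a parameter. Define a functional $T_z^\sharp$ by
$$T_z^\sharp(u_\theta)=\begin{cases}T_z(u_\theta)&\text{if }|T_z(u_\theta)|>H,\\0&\text{otherwise.}\end{cases}$$
Write $\mu_z^\sharp(\omega)$ for $\mu_{T_z^\sharp}(\omega)$, and put
$$G_\xi(z)=\max\Big(0,\ \sup_{b,c}|T_z(\varphi_{\xi,b,c})|-P^{1/2}H\Big).$$
Apply \eqref{e:light} to $T_z-T_z^\sharp$ and Proposition \ref{p:max} to $T_z^\sharp$. This gives
\begin{equation}\label{e:G}
\sum_\xi G_\xi(z)^4\lesssim\sum_{\alpha\mid\alpha_0}\alpha\sum_{\omega\in\Omega_\alpha}\mu_z^\sharp(\omega)^2.
\end{equation}

We bound $\mu_z^\sharp(\omega)^2$ in two ways. By Cauchy--Schwarz,
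$$\mu_z^\sharp(\omega)^2\le\frac L{\alpha^2H^2}\sum_{\theta\subset\omega}|T_z(u_\theta)|^6.$$
Also $\mu_z^\sharp\le\mu_z^0+|\mu_z^1|$, and so
$$\mu_z^\sharp(\omega)^2\le2\mu_z^0(\omega)\mu_z^\sharp(\omega)+|\mu_z^1(\omega)|^2\lesssim\frac L{\alpha^2H^4}\sum_{\theta\subset\omega}|T_z(u_\theta)|^6+|\mu_z^1(\omega)|^2.$$
Insert these in \eqref{e:G}, and use Proposition \ref{p:moments} and $\alpha_0\le L^{1/3}$. We find
\begin{equation}\label{e:Gmean}
\frac1L\,\E\sum_\xi\int_{\mathcal D}G_\xi^4\,d^*z\lesssim\min\Big(\frac M{H^2},\ \frac M{H^4}+\frac M{L^{2/3}}+N^{1/2}\Big).
\end{equation}

It remains to pass from the integral to the supremum. Let $z_0=x_0+iy_0$ with $1/(2D)\le y_0\le P$. The function $y^{-k/2}T_z(\varphi)$ is holomorphic in $z$. The mean value property and H\"older's inequality give
$$|T_{z_0}(\varphi_{\xi,b,c})|^4\ll_kP^2H^4+\frac1{y_0^2}\int_{|z-z_0|\le y_0/2}G_\xi(z)^4\,dx\,dy.$$
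Since $T_{z+1}(\varphi_{\xi,b,c})=T_z(\varphi_{\xi,b+1,c})$, the function $G_\xi$ has period $1$. Modulo $1$, the disc lies in $\mathcal D$ and covers each point at most $y_0+1$ times. On the disc we have $(y_0+1)/y_0^2\ll D/y$. Therefore
$$S(f_\xi)^4\lesssim LH^4+\int_{\mathcal D}G_\xi^4\,d^*z.$$

Since $L$ is odd, there are $\gtrsim L$ primitive characters modulo $L$. By \eqref{e:Gmean}, the average of $S^4$ over $\F(N,M)$ is
$$\lesssim LH^4+\min\Big(\frac M{H^2},\ \frac M{H^4}+\frac M{L^{2/3}}+N^{1/2}\Big).$$
The choice $H^6=M/L$ gives the bound $(MN)^{1/3}$. The choice $H^8=M/L$ gives $N^{1/2}+M^{5/3}N^{-2/3}$. So the average is $\lesssim\mathcal E^4$. Finally, $L\le M$ implies $L^{1/4}\le\mathcal E$. Theorem B now follows from Proposition \ref{p:reduce}. \qed

\subsection{The proof of Theorem A}
The estimate \eqref{e:size} follows from \eqref{e:lower} and Proposition \ref{p:size}. Write $M=N^\tau$. We claim that $\mathcal E\ll N^{-2\eta}\|W_f\|_\infty$ in both cases of the theorem.

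Let $f$ be of Airy type. If $5/8+\delta\le\tau\le3/4$, then
$$\frac{N^{1/8}+M^{5/12}N^{-1/6}}{M^{1/3}N^{-1/12}}=N^{5/24-\tau/3}+N^{(\tau-1)/12}\le N^{-\delta/3}+N^{-1/48}.$$
If $\tau\ge3/4$, then
$$\frac{(MN)^{1/12}}{M^{1/3}N^{-1/12}}=N^{1/6-\tau/4}\le N^{-1/48}.$$
For any $f$ we have $\|W_f\|_\infty\gg M^{1/2}N^{-1/4}$. If $\tau\ge4/5+\delta$, then
$$\frac{(MN)^{1/12}}{M^{1/2}N^{-1/4}}=N^{1/3-5\tau/12}\le N^{-5\delta/12}.$$
This proves the claim.

So in either case, a form violating \eqref{e:asymp} has $\|f\|_\infty-\|W_f\|_\infty\gg N^\eta\mathcal E$. By Theorem B and Markov's inequality, the proportion of such forms is $O_{p,k,\eps}(N^{-4\eta+\eps})$. \qed

\begin{thebibliography}{99}

\bibitem{As} E. Assing, \emph{On the size of $p$-adic Whittaker functions}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1710.00360.

\bibitem{AT} E. Assing and R. Toma, \emph{The orbit method in number theory through the sup-norm problem for $\GL(2)$}, arXiv:2503.06224.

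\bibitem{CO} H. Cohen and J. Oesterl\'e, \emph{Dimensions des espaces de formes modulaires}, in Modular functions of one variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977.

\bibitem{Co} F. Comtat, \emph{Optimal sup norm bounds for newforms on $\GL_2$ with maximally ramified central character}, Forum Math. \textbf{33} (2021); arXiv:1905.03661.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982).

\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. \textbf{140} (1994).

\bibitem{HNS} Y. Hu, P. D. Nelson and A. Saha, \emph{Some analytic aspects of automorphic forms on $\GL(2)$ of minimal type}, Comment. Math. Helv. \textbf{94} (2019).

\bibitem{HS} Y. Hu and A. Saha, \emph{Sup-norms of eigenfunctions in the level aspect for compact arithmetic surfaces, II: newforms and subconvexity}, Compos. Math. \textbf{156} (2020); arXiv:1905.06295.

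\bibitem{IL} H. Iwaniec and X. Li, \emph{The orthogonality of Hecke eigenvalues}, Compos. Math. \textbf{143} (2007).

\bibitem{Ne} P. D. Nelson, \emph{Microlocal lifts and quantum unique ergodicity on $\GL_2(\Q_p)$}, Algebra Number Theory \textbf{12} (2018).

\bibitem{Sa} A. Saha, \emph{Large values of newforms on $\GL(2)$ with highly ramified central character}, Int. Math. Res. Not. IMRN (2016); arXiv:1412.5570.

\bibitem{Sa2} A. Saha, \emph{Hybrid sup-norm bounds for Maass newforms of powerful level}, Algebra Number Theory \textbf{11} (2017); arXiv:1509.07489.

\bibitem{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998).

\bibitem{Te} N. Templier, \emph{Large values of modular forms}, Camb. J. Math. \textbf{2} (2014).

\bibitem{Xi} H. Xia, \emph{On $L^\infty$ norms of holomorphic cusp forms}, J. Number Theory \textbf{124} (2007).

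\end{thebibliography}

\end{document}
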